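\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\de}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\spin}{{\rm Spin}^c}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\xist}{\xi_{\rm st}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\deff}{\textbf}

\title{When do the LOSS invariants determine $EH$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

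\begin{document}

\begin{abstract}
Golla proved that, for Legendrian knots in the standard contact 3-sphere, $EH(L)$ carries the same information as the pair $\LL^-(\pm L)$. We compute the kernel and the image of the map relating these invariants, for every null-homologous knot in every 3-manifold $Y$. The equivalence holds in $(Y,\xi)$ whenever $\HF(-Y)$ vanishes in degree $[\xi]+1$; on $S^3$ it holds for all contact structures with exactly one exception. We also show that the condition $c(\xi)\neq0$, which had been announced to suffice, does not: the equivalence fails in the tight $S^1\times S^2$ and in infinitely many Stein fillable hyperbolic homology spheres.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory attaches two kinds of invariants to an oriented null-homologous Legendrian knot $L$ in a closed contact 3-manifold $(Y,\xi)$. The class $EH(L)$ of Honda, Kazez and Mati\'c \cite{HKM1} lives in the sutured Floer homology of the complement of $L$. The class $\LL^-(L)$ of Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} lives in $HFK^-(-Y,L)$, and reversing the orientation of $L$ gives a second class $\LL^-(-L)$. The first link between the two constructions was found by Stipsicz and V\'ertesi \cite{SV}.

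Suppose that $L_0$ and $L_1$ have the same Thurston--Bennequin number, and that their sutured complements have been identified by a smooth isotopy from $L_0$ to $L_1$. We want to compare the following statements:
\begin{itemize}
\item[(i)] $EH(L_0)=EH(L_1)$;
\item[(ii)] $\LL^-(L_0)=\LL^-(L_1)$ and $\LL^-(-L_0)=\LL^-(-L_1)$.
\end{itemize}
We say that \deff{the equivalence holds} in $(Y,\xi)$ if (i) and (ii) are equivalent for all such knots and all such identifications.

In 2014, Golla \cite{Go} proved that the equivalence holds in $(S^3,\xist)$, and that (i) and (ii) are equivalent in any contact $S^3$ provided that $tb\le2\tau$. The introduction of \cite{Go} also states, without proof, that the equivalence holds whenever $c(\xi)\neq0$. Etnyre, Vela-Vick and Zarev \cite{EVZ} showed that (i) always implies (ii). They observed that the converse can fail when the LOSS invariants vanish, which forces $c(\xi)=0$, and they asked for the difference in information content between the invariants \cite[Question 1]{EVZ}.

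Recall that $\HF(-Y)$ is graded by the $\Z$-set $\PP(Y)$ of homotopy classes of oriented plane fields, and that $c(\xi)$ has degree $[\xi]$ \cite{HR}. Our main result is the following.

\begin{thm}\label{main}
If $\HF(-Y)$ vanishes in degree $[\xi]+1$, then the equivalence holds in $(Y,\xi)$.
\end{thm}

No assumption is made on tightness, on $c(\xi)$, or on the size of $tb$.

\begin{cor}\label{maincor}\leavevmode
\begin{itemize}
\item[(a)] The equivalence holds in $(S^3,\xi)$ if and only if $\xi$ is not the overtwisted structure with $d_3=1/2$ (where $d_3(\xist)=-1/2$).
\item[(b)] It holds if $Y$ is an L-space and $c(\xi)\neq0$.
\item[(c)] For any $Y$, it holds for all contact structures outside at most $\dim\HF(Y)$ homotopy classes.
\end{itemize}
\end{cor}

Theorem \ref{main} comes from an exact computation. Fix a knot $K\subset Y$ with a Seifert surface. Let $H_{a,b}$ be the summand of the sutured Floer homology of the complement that contains $EH(L)$ when $a=(tb(L)-r(L)+1)/2$ and $b=(tb(L)+r(L)+1)/2$. By \cite{EVZ} there is a map
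\[
\Lambda: H_{a,b}\longrightarrow HFK^-(-Y,K,a)\oplus HFK^-(-Y,-K,b)
\]
sending $EH(L)$ to $(\LL^-(L),\LL^-(-L))$. Setting $U=1$ maps the two summands on the right onto subspaces $V^+_a$ and $V^-_b$ of $V=\HF(-Y)$. We will grade $H_{a,b}$ by $\PP(Y)$, so that $EH(L)$ has degree $[\xi]$. These degrees are written as superscripts.

\begin{thm}\label{MV}
The image of $\Lambda$ consists of the pairs whose two entries have the same image in $V$. For each $h\in\PP(Y)$,
\[
\dim(\ker\Lambda)^h=\dim\big(V/(V^+_a+V^-_b)\big)^{h+1}.
\]
\end{thm}

The kernel does contain differences of contact classes, even in Stein fillable manifolds. This disproves the generalisation announced in \cite{Go}, whichever identification of the complements is used in (i).

\begin{thm}\label{counter}
Each of the following contact manifolds contains smoothly isotopic, null-homologous Legendrian knots $L_0,L_1$ with the same classical invariants, such that {\rm (ii)} holds for some isotopy, but no diffeomorphism between the sutured complements takes $EH(L_0)$ to $EH(L_1)$:
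\begin{itemize}
\item[(a)] $(S^1\times S^2,\xist)$;
\item[(b)] infinitely many hyperbolic integer homology spheres, each with a suitable Stein fillable contact structure.
\end{itemize}
\end{thm}

Apart from Theorem \ref{counter} and the overtwisted family of Proposition \ref{OTfail}, we do not prove the converse of Theorem \ref{main}. We do not know whether it is true for every $(Y,\xi)$.

Theorem \ref{MV} has the same shape as the formulae of Eftekhary \cite{Ef} and Hedden and Levine \cite{HL} for the knot Floer homology of a dual knot. Here the maps have to be contact gluing maps, so we argue directly with bypass triangles, in the spirit of Li and Ye's work in instanton theory \cite{LY}. The twists used for Theorem \ref{counter} are relatives of the sphere twists studied by Ding and Geiges \cite{DG2} and by Fern\'andez and Mu\~noz-Ech\'aniz \cite{FM}. Our first example is close to Massot's computation of contact invariants on $T^3$ \cite{Ma}.

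\vskip 0.2cm

{\bf Organisation}. Section \ref{background} collects the results on gluing maps that we quote. In Section \ref{facts} we construct the grading and an exact triangle involving both stabilisation maps. Theorems \ref{MV} and \ref{main} are proved in Section \ref{kernel}, and Theorem \ref{counter} in Section \ref{examples}.

\section{Gluing maps and knot complements}\label{background}

\subsection{Contact invariants and gluing}\label{gluing}

Coefficients are in $\F=\F_2$, and diffeomorphisms act on sutured Floer homology as in \cite{JTZ}. A contact structure $\eta$ on $M$ with convex boundary and dividing set $\Gamma$ has an invariant $EH(\eta)\in SFH(-M,-\Gamma)$. It is represented by a distinguished generator $\x_\eta$ in the diagram of any partial open book for $\eta$. It vanishes if $\eta$ is overtwisted, and is nonzero if $\eta$ embeds in a Stein fillable manifold \cite{HKM1}.

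A contact layer $\zeta$ attached to $\de M$ induces a gluing map that takes $EH(\eta)$ to $EH(\eta\cup\zeta)$. Gluing maps depend only on the isotopy class of the layer rel boundary, are natural under diffeomorphisms, and compose as the layers do \cite{HKM2,JZ}. We use the same letter for a layer and for its map.

The maps can be computed from contact handles \cite{JZ,LS}. A 1-handle adds a band to the boundary of the Heegaard surface, and its map is $\x\mapsto\x$. A 2-handle adds a band and two curves that meet the band and cross there at a single point $c$; its map is the inclusion of complexes $\x\mapsto\x\times c$. If the diagram comes from a partial open book, so does the new one, and the distinguished generators correspond. A bypass is a 1-handle followed by a 2-handle.

Surgery on a framed knot $J$ in the interior of $M$ induces a map $F_J$, which depends only on the framed knot. If $J$ is Legendrian for $\eta$ and the surgery is contact $(+1)$-surgery, then $F_J(EH(\eta))$ is the invariant of the resulting contact structure \cite{HKM1,Ju}.

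\subsection{Basic slices and bypass triangles}

Let $M$ be the exterior of an oriented null-homologous knot $K\subset Y$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $\Gamma_n$ be a pair of sutures of slope $\lambda+n\mu$, and $\Gamma_\infty$ a pair of meridional sutures. Put $H_n=SFH(-M,-\Gamma_n)$.

Let $N$ be the standard neighbourhood of a Legendrian knot. Any $\eta$ on $(M,\Gamma_n)$ is the complement of a Legendrian knot with $tb=n$ in $(Y,\eta\cup N)$. Stabilising this knot attaches a basic slice $\sigma_\pm:H_n\to H_{n-1}$. Attaching a contact 2-handle along $\mu$ gives a map $\psi:H_n\to V=\HF(-Y)$, with $\psi\sigma_\pm=\psi$ and $\psi(EH(\eta))=c(\eta\cup N)$.

We need three facts from Honda's classification \cite{Ho}.
\begin{itemize}
\item[(B1)] Between two slopes joined by a Farey edge there are two basic slices up to isotopy rel boundary, distinguished by the relative Euler class. In particular, a Dehn twist along the middle torus, in any direction, does not change the isotopy class of a basic slice.
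\item[(B2)] The layers $\sigma_+\cup\sigma_-$ and $\sigma_-\cup\sigma_+$ are isotopic.
\item[(B3)] Consider two consecutive basic slices whose three boundary slopes form a Farey triangle, and fix one of them. For one choice of the other the union is overtwisted, and for the other choice it is a basic slice.
\end{itemize}

The slice $\sigma_-$ is a bypass attachment, and so belongs to a \deff{bypass triangle}. This is a cyclic sequence of three bypass attachments, all taking place in a disc, any two consecutive ones of which form an overtwisted layer. By a theorem of Honda (see \cite[Theorem 6.1]{EVZ} and \cite{LS}), the resulting sequence
\begin{equation}\label{bypass}
\cdots\longrightarrow H_{n+1}\xrightarrow{\ \sigma_-\ }H_n\xrightarrow{\ p_n\ }H_\infty\xrightarrow{\ q_{n+1}\ }H_{n+1}\xrightarrow{\ \sigma_-\ }\cdots
\end{equation}
is exact. The layers $p_n$ and $q_{n+1}$ are basic slices.

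\begin{rmk}\label{local}
The attaching arcs for $\sigma_\pm$ run once around a meridian. They can therefore be placed in any annulus $A\subset\de M$ of slope $\mu$ that meets the sutures in two spanning arcs, and then the whole triangle \eqref{bypass} takes place in $A$. The triangles for different $n$ differ by Dehn twists along the core of $A$, which preserve $\Gamma_\infty\cap A$. Hence any composition $q_m\circ p_n$ can also be performed inside $A$.
\end{rmk}

\subsection{The two limits}

The group $H_n$ splits along relative $\spin$ structures. Evaluating the relative Euler class on the Seifert surface gives a grading $r$, for which $EH(L)$ has degree $r(L)$. We write
\[
H_n=\bigoplus_{a+b=n+1}H_{a,b},\qquad a=\frac{n-r+1}2,\quad b=\frac{n+r+1}2.
\]
Thus $\sigma_-$ maps $H_{a,b}$ to $H_{a,b-1}$, and $\sigma_+$ maps it to $H_{a-1,b}$.

\begin{thm}[{\cite[Theorems 1.1, 1.4 and 1.5]{EVZ}}]\label{EVZthm}
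The direct limit of the groups $H_n$ under $\sigma_-$, graded by $a$ and with $U$ acting as $\sigma_+$, is isomorphic to $HFK^-(-Y,K)$ with its Alexander grading. The isomorphism takes the class of $EH(L)$ to $\LL^-(L)$, and the map induced by $\psi$ to the map that sets $U=1$.
\end{thm}

The normalisation of the Alexander grading is that of \cite{OS}. Reversing the orientation of $K$ exchanges $\sigma_+$ with $\sigma_-$ and $a$ with $b$. We identify $HFK^-(-Y,\pm K)$ with the two limits from now on. Then $\Lambda$ is the natural map to the limits, and
\[
V^+_a=\sum_b\psi(H_{a,b}),\qquad V^-_b=\sum_a\psi(H_{a,b}).
\]
These are two decreasing filtrations of $V$. Following \cite{Go}, we call an element \deff{stable} if it is killed by a power of $\sigma_+\sigma_-$.

Setting $U=1$ is surjective, and kills an Alexander-homogeneous element exactly when it is $U$-torsion. Moreover, if the Seifert surface has genus $g$, then $\HFK$ is supported in degrees $[-g,g]$, and has rank one in degree $g$ if the surface is a fibre. Theorem \ref{EVZthm} turns these standard facts into the following statement.

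\begin{lemma}\label{filtr}
An element of $H_{a,b}$ is stable if and only if $\psi$ kills it. We have $V^\pm_a=V$ for $a\le-g$ and $V^\pm_a=0$ for $a>g$. If the Seifert surface is a fibre, then $\dim V^\pm_g\le1$.\qed
\end{lemma}

\section{A grading and an exact triangle}\label{facts}

\subsection{Plane fields}

Huang and Ramos \cite{HR} assign a class $\gr(\x)\in\PP(Y)$ to each generator of a Heegaard diagram of $-Y$. This lifts the relative Maslov grading, and generators related by a Heegaard move, that is, joined by an index zero domain of the transition map, have the same class. The generator representing $c(\xi)$ has class $[\xi]$, whether or not it is a boundary. On $S^3$, the class $[\xi]$ is the Maslov degree $-d_3(\xi)-1/2$.

\begin{prop}\label{grading}
Each $H_{a,b}$ has a grading by $\PP(Y)$ such that:
\begin{itemize}
\item[(a)] $\psi$ preserves degrees, and $EH(\eta)$ has degree $[\eta\cup N]$;
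\item[(b)] if $\zeta$ is a sequence of bypasses from $\Gamma_n$ to $\Gamma_m$, and $[\eta\cup\zeta\cup N]=[\eta\cup N]+k$ for all $\eta$, then $\zeta$ shifts degrees by $k$.
\end{itemize}
In particular, $\sigma_\pm$ preserve degrees.
\end{prop}

\begin{proof}
Given a diagram for $(M,\Gamma_n)$, attach the 2-handle $\psi$ to get a diagram for $Y$, and put $\deg\x=\gr(\x\times c)$. The differential lowers $\deg$ by one.

A Heegaard move on the small diagram extends to the large one. Each index zero domain for the move extends to an index zero domain in the large diagram, by adding a constant disc or a small triangle at $c$. A different choice of the two new curves changes them by isotopies and handleslides, and the corresponding generators are joined by small triangles. Hence $\deg$ gives a well-defined grading on $H_n$, which $\psi$ preserves.

If the diagram comes from a partial open book for $\eta$, then $\x_\eta\times c$ is the generator representing $c(\eta\cup N)$. This proves (a).

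For (b), fix a relative $\spin$ structure. It is represented by a contact structure $\eta$, possibly overtwisted, and we use a partial open book for $\eta$. Every generator $\x$ in this class is joined to $\x_\eta$ by a domain $\phi$, so $\deg\x=[\eta\cup N]+{\rm ind}(\phi)$. Attaching the handles of $\zeta$ gives a partial open book for $\eta\cup\zeta$. The domain $\phi$ persists, with the same index, and now joins the image of $\x$ to $\x_{\eta\cup\zeta}$. So this image has degree $[\eta\cup\zeta\cup N]+{\rm ind}(\phi)=\deg\x+k$.
\end{proof}

\subsection{Both stabilisations at once}

Define $\varpi=q_{n+1}\circ p_{n-1}:H_{n-1}\to H_{n+1}$.

\begin{prop}\label{koszul}
The sequence
\[
\cdots\xrightarrow{\ \varpi\ }H_{n+1}\xrightarrow{(\sigma_-,\sigma_+)}H_n\oplus H_n\xrightarrow{\sigma_++\sigma_-}H_{n-1}\xrightarrow{\ \varpi\ }H_{n+1}\longrightarrow\cdots
\]
is exact, and $\varpi$ maps $H_{a,b}^h$ to $H_{a+1,b+1}^{h-1}$.
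\end{prop}

\begin{proof}
\textbf{Step 1.} We claim that, already as layers,
\begin{equation}\label{commute}
p_{n-1}\circ\sigma_+=p_n,\qquad\sigma_+\circ q_{n+1}=q_n.
\end{equation}
Since $\sigma_-\cup p_{n-1}$ is overtwisted, $\sigma_+\cup p_{n-1}$ is a basic slice by (B3). By (B2) it becomes overtwisted when preceded by $\sigma_-$, and by (B3) this property characterises $p_n$. In the same way, $q_{n+1}\cup\sigma_+$ is a basic slice that becomes overtwisted when followed by $\sigma_-$, so it is $q_n$.

\textbf{Step 2.} By \eqref{bypass} and \eqref{commute}, consecutive maps in the sequence compose to zero. We check the three reverse inclusions.

Suppose that $\sigma_+u=\sigma_-v$. Then $p_nu=p_{n-1}\sigma_-v=0$, so $u=\sigma_-t$ for some $t$. Now $v-\sigma_+t$ lies in $\ker\sigma_-$, so it equals $q_ns=\sigma_+q_{n+1}s$ for some $s$. The element $t+q_{n+1}s$ maps to $(u,v)$.

If $\varpi w=0$, then $p_{n-1}w=p_nu=p_{n-1}\sigma_+u$ for some $u$, so $w-\sigma_+u\in\im\sigma_-$.

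If $\sigma_\pm t=0$, then $t=q_{n+1}s$ with $q_ns=\sigma_+t=0$. Hence $s\in\im p_{n-1}$ and $t\in\im\varpi$.

\textbf{Step 3.} By \eqref{commute}, $\varpi\cup\sigma_+\cup\sigma_-=p_{n-1}\cup q_n\cup\sigma_-$ is a full bypass triangle. It changes the plane field only inside a ball, according to a universal model. So it preserves relative $\spin$ structures, and shifts $[\eta\cup N]$ by a universal integer $k$. By Proposition \ref{grading}, $\varpi$ maps $H^h_{a,b}$ to $H^{h+k}_{a+1,b+1}$.

To find $k$, let $\eta$ be the complement of the unknot with $tb=-1$ in $(S^3,\xist)$. Here $H_0=0$, as the sutures $\Gamma_0$ bound discs, so $\varpi(EH(\eta))\neq0$. Thus $\eta\cup\varpi$ is the complement of a non-loose unknot with $tb=1$. Such unknots exist only in the structure with $d_3=1/2$ \cite{EF}, whose class is $[\xist]-1$. Therefore $k=-1$.
\end{proof}

\section{The kernel of $\Lambda$}\label{kernel}

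Let $T=\ker\Lambda$ be the space of elements that are killed both by a power of $\sigma_+$ and by a power of $\sigma_-$. Let $S=\ker\sigma_+\cap\ker\sigma_-$, so that $S=\im\varpi\subset T$. All maps are homogeneous, so the next lemma applies in each degree separately.

\begin{lemma}\label{pullback}\leavevmode
\begin{itemize}
\item[(a)] If $\sigma_+^iu=\sigma_-^jv$, then $u=\sigma_-^jt$ and $v=\sigma_+^it$ for some $t$.
\item[(b)] Every stable element lies in $\im\sigma_++\im\sigma_-$.
\item[(c)] $T=\sigma_+(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=j=1$, part (a) is contained in Proposition \ref{koszul}. In general, apply that case to fill in an $i\times j$ grid one square at a time.

Taking $u=0$ in (a) gives $\ker\sigma_-^j=\sigma_+^i(\ker\sigma_-^j)$, and similarly with the signs exchanged. This proves (c), since if $\sigma_+t$ is killed by a power of $\sigma_+$ then so is $t$.

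For (b), suppose that $\sigma_-^k\sigma_+^kw=0$. Then $\sigma_+^kw=\sigma_+^{k+1}t$ for some $t$, and $w-\sigma_+t\in\ker\sigma_+^k\subset\im\sigma_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MV}]
\textbf{Step 1.} The two entries of $\Lambda(t)$ both map to $\psi(t)$. Conversely, take a pair with equal images in $V$, and represent its entries by $u\in H_{a,b-j}$ and $v\in H_{a-i,b}$. By Lemma \ref{filtr}, the element $\sigma_+^iu-\sigma_-^jv$ is stable. After increasing $i$ and $j$ we may assume that it is zero. Lemma \ref{pullback}(a) then gives a preimage of the pair in $H_{a,b}$.

\textbf{Step 2.} By Step 1, $\psi(H_{a,b})$ equals $W_{a,b}:=V^+_a\cap V^-_b$. By Lemmas \ref{filtr} and \ref{pullback}(b), $\psi$ induces an isomorphism
\begin{equation}\label{generators}
\frac{H_{a,b}}{\sigma_-H_{a,b+1}+\sigma_+H_{a+1,b}}\ \cong\ \frac{W_{a,b}}{W_{a,b+1}+W_{a+1,b}}.
\end{equation}
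By Proposition \ref{koszul}, $\varpi$ identifies the left-hand side with $S_{a+1,b+1}$, lowering degrees by one.

Two filtrations of a finite-dimensional vector space have a common adapted basis. So we can choose a homogeneous basis $\{e_i\}$ of $V$ and integers $a_i,b_i$ such that $V_a^+$ is spanned by the $e_i$ with $a_i\ge a$, and $V^-_b$ by those with $b_i\ge b$. Then
\begin{equation}\label{socle}
\dim S^h_{a,b}=\#\{i:\ \deg e_i=h+1,\ (a_i,b_i)=(a-1,b-1)\}.
\end{equation}

\textbf{Step 3.} If $\sigma_+t$ and $\sigma_-t$ lie in $T$, then so does $t$. Together with Proposition \ref{koszul} and Lemma \ref{pullback}(c), this gives exact sequences
\[
0\to S^h_{a,b}\to T^h_{a,b}\to T^h_{a,b-1}\oplus T^h_{a-1,b}\to T^h_{a-1,b-1}\to0.
\]
Any nonzero element of $T$ is taken to a nonzero element of $S$ by some monomial in $\sigma_\pm$. So \eqref{socle} shows that $T_{a,b}=0$ if either $a$ or $b$ is sufficiently negative. Summing the Euler characteristics of the sequences above, we obtain
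\[
\dim T^h_{a,b}=\sum_{a'\le a,\ b'\le b}\dim S^h_{a',b'}=\#\{i:\ \deg e_i=h+1,\ a_i<a,\ b_i<b\}.
\]
This is the dimension of $V/(V^+_a+V^-_b)$ in degree $h+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (i) implies (ii) by Theorem \ref{EVZthm}. The identification of the complements comes from an isotopy of $Y$, which preserves $[\xi]$, so both $EH(L_0)$ and $EH(L_1)$ have degree $[\xi]$. If (ii) holds, their difference lies in $T^{[\xi]}$. By Theorem \ref{MV}, this space vanishes when $V^{[\xi]+1}$ does.
\end{proof}

\begin{rmk}
For given classical invariants it is enough that $V^+_a+V^-_b$ contains $V^{[\xi]+1}$. By Lemma \ref{filtr}, (i) and (ii) are thus equivalent in \emph{every} contact manifold when $tb-|r|\le-2g-1$. In $S^3$ we have $V^\pm_a\neq0$ exactly for $a\le\tau(K)$. So $\Lambda$ is injective if and only if $tb-|r|\le2\tau(K)$, which sharpens the condition $tb\le2\tau(K)$ of \cite{Go}.
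\end{rmk}

The next statement extends the example of the non-loose unknot in $S^3$ (compare \cite{Go,EVZ}).

\begin{prop}\label{OTfail}
If $c(Y,\xi')\neq0$, then the equivalence fails for the overtwisted structure $\xi$ with $[\xi]=[\xi']-1$.
\end{prop}

\begin{proof}
Let $\eta$ be the complement of the unknot with $tb=-1$ in a Darboux ball of $\xi'$. Since $g=0$, we have $\psi(H_0)\subset V^+_1+V^-_1=0$, whereas $\psi(EH(\eta))\neq0$. So $EH(\eta)\notin\im\sigma_++\im\sigma_-$, and $\varpi(EH(\eta))$ is a nonzero element of $S$.

This element is $EH(L_0)$ for an unknot $L_0$ with $tb=1$. The ambient structure is therefore overtwisted, and its class is $[\xi']-1$. Let $L_1$ be a loose unknot with $tb=1$ in the same structure. Then $EH(L_1)=0$, and all four LOSS invariants vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Part (c) is immediate from Theorem \ref{main}. In (b), the summand of $V$ in the $\spin$ structure of $\xi$ is spanned by $c(\xi)$, and $[\xi]+1\neq[\xi]$ because $b_1(Y)=0$. For (a), $\HF(-S^3)$ is supported in degree $[\xist]$, and Proposition \ref{OTfail} deals with the one remaining contact structure.
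\end{proof}

\section{$EH$ \emph{vs} $\LL^-(\pm L)$ in fillable manifolds}\label{examples}

The proof of Theorem \ref{counter} has two parts. We first find two contact structures on a knot exterior that differ by a Dehn twist along a torus, have different invariants, and become isotopic after one stabilisation of either sign. We then use a Legendrian surgery to destroy all the symmetries of the exterior.

\subsection{Twists}\label{twists}

Let $\rho$ be the Dehn twist in the direction of $\mu$ along a torus parallel to $\de M$. By (B1), its action on $H_n$ satisfies $\sigma_\pm\rho=\sigma_\pm=\rho\sigma_\pm$. So $\rho-1$ takes values in $S$ and vanishes on $\im\sigma_\pm$. Since $S\subset\im\sigma_+$ by Lemma \ref{pullback}(c), we get $(\rho-1)^2=0$, that is, $\rho^2=1$ on $H_n$.

Suppose that a diffeomorphism of $(M,\Gamma_n)$ is isotopic to the identity as a diffeomorphism of $M$. Then it is isotopic to a power of $\rho$ through sutured diffeomorphisms. Indeed, ${\rm Diff}_0(T^2)$ retracts onto the translations, and those preserving the sutures form a circle whose class, together with $\mu$, generates $H_1(T^2)$.

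\begin{defn}
Let $M$ be the exterior of a null-homologous knot $K$ in a closed manifold $Z$. Let $R\subset{\rm Int}(M)$ be a compact set containing a curve isotopic to $\mu$. Two contact structures $\eta_0,\eta_1$ on $(M,\Gamma_n)$ form a \deff{good pair} relative to $R$ if:
\begin{itemize}
\item[(G1)] $\eta_0\cup N$ is Stein fillable, and $\eta_0$ is trivial as a plane bundle;
\item[(G2)] for each sign there is a contactomorphism $h_\pm$ from $\eta_0\cup\sigma_\pm$ to $\eta_1\cup\sigma_\pm$, which is isotopic to the identity rel boundary and equals the identity near $R$;
\item[(G3)] $EH(\eta_0)\neq\rho^kEH(\eta_1)$ for every $k\in\Z$.
\end{itemize}
\end{defn}

Our good pairs come from the following construction. Let $X$ be a contact manifold, possibly disconnected, bounded by two convex tori $T_1,T_2$ with two dividing curves each. Choose annuli $A_i\subset T_i$, bounded by Legendrian curves of a slope $\mu_i$ that meets each dividing curve once. Gluing $A_1$ to $A_2$ amounts to attaching a contact 1-handle and a contact 2-handle. It produces a contact manifold $(M,\eta_0)$ with one boundary torus, on which $\mu_1$ and $\mu_2$ become a single slope $\mu$. We call this the \deff{annulus sum}; it is the effect of a Legendrian connected sum on the complements \cite{EH}.

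Let $\rho_i$ be the Dehn twist in the direction of $\mu_i$ supported in a collar of $T_i$ in $X$, and put $\eta_1=(\rho_1)_*\eta_0$.

\begin{lemma}\label{absorb}
The pair $\eta_0,\eta_1$ satisfies {\rm (G2)} for any compact $R\subset{\rm Int}(X)$ disjoint from the collar of $T_1$.
\end{lemma}

\begin{proof}
By Remark \ref{local}, we can attach the bypass $\sigma_\pm$ in $T_1\setminus A_1$. So we may attach it to $X$ first, and form the annulus sum afterwards. In $X\cup\sigma_\pm$ the collar of $T_1$ and the new layer form a basic slice, which absorbs $\rho_1$ by (B1).
\end{proof}

\subsection{An example from the 3-torus}\label{torus}

Let $T^3=(\R/2\pi\Z)^3$ carry the contact form $\alpha=\cos z\,dx-\sin z\,dy$, which makes it the unit cotangent bundle of $T^2$. The fibres $\{pt\}\times S^1$ are Legendrian, and their contact framing is $-1$ relative to the framing $\de_y$. Let $(M,\eta_0)$ be the complement of the standard neighbourhood $\{|x|,|y|<\varepsilon\}$ of a fibre, with corners rounded. Thus $M=\Sigma\times S^1$, where $\Sigma$ is a once-punctured torus.

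A fibre is the belt sphere of the only 2-handle of the Weinstein domain $D^*T^2$ (see \cite{CE}). So contact $(+1)$-surgery on it gives the Stein fillable manifold $Z_0=\#^2(S^1\times S^2,\xist)$. We regard $M$ as the exterior of the dual knot $K\subset Z_0$. This knot is the binding of the open book with pages $\Sigma\times\{z\}$ and trivial monodromy. Its meridian $\mu$ is the fibre, and $\lambda=\de\Sigma$. Legendrian surgery on it gives back $T^3$, which is the filling along $\lambda$, so $tb=1$.

The tori $\{x={\rm const}\}$ are convex, with dividing set $\{\cos z=0\}$. The manifold $(M,\eta_0)$ is the annulus sum of $X=\{\varepsilon\le x\le2\pi-\varepsilon\}$ along the annuli $\{\varepsilon\le y\le2\pi-\varepsilon\}$ in its boundary. We have
\[
\rho_1(x,y,z)=(x,y,z+f(x)),
\]
where $f$ increases from $0$ to $2\pi$ on $[2\varepsilon,3\varepsilon]$.

\begin{prop}\label{pairA}
The structures $\eta_0$ and $\eta_1=(\rho_1)_*\eta_0$ form a good pair relative to the torus $R=\{x=\pi\}$.
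\end{prop}

\begin{proof}
The vector field $\de_z$ trivialises $\eta_0$, so (G1) holds, and (G2) is Lemma \ref{absorb}. For (G3), consider the knot $v(t)=(t,2,t)$ in $M$, with the framing $\de_y$. This is the framing given by the torus $\{y=2\}$.

The diffeomorphism
\[
(x,y,z)\longmapsto\big(x+z-\tfrac12\sin2z,\ y+\sin^2z,\ z\big)
\]
of $T^3$ preserves both $\alpha$ and $\de_y$. It takes the fibre over $(0,2)$ to a Legendrian knot, which is isotopic to $v$ inside $\{2\le y\le3\}\subset M$ by a linear homotopy. Hence surgery on $v$ is a contact $(+1)$-surgery for $\eta_0$, and the result embeds in $Z_0$. It follows that $F_v(EH(\eta_0))\neq0$.

On the other hand, the curve $(t,2,\pi/2)$ is Legendrian for $\eta_0$, and its contact framing is the one given by $\{y=2\}$. Its image under $\rho_1$ is Legendrian for $\eta_1$, and is isotopic to $v$ inside that torus. So surgery on $v$ is contact $(+1)$-surgery on a \emph{stabilisation} of this image, and the result is overtwisted. The same is true for $\rho^k_*\eta_1$, since $\rho$ is supported near $\de M$. Hence $F_v(\rho^kEH(\eta_1))=0$ for all $k$.
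\end{proof}

\subsection{An example from the figure-eight knot}

\begin{lemma}\label{fig8}
There is a Stein fillable integer homology sphere $(Y',\xi')$ containing a genus one fibred Legendrian knot $L$ with $tb(L)=1$ and $\rho(EH(L))\neq EH(L)$.
\end{lemma}

\begin{proof}
In the manifold $(M,\eta_0)$ of Subsection \ref{torus}, take twelve disjoint straight circles: two in the $x$-direction at $z=\pi/2$, one in the $y$-direction at $z=\pi$, three in the $x$-direction at $z=3\pi/2$, and six in the $y$-direction at $z=2\pi$. They are Legendrian, they lie on pages, and their contact framing is the page framing. Let $(Y',\xi')$ be the result of Legendrian surgery on them in $Z_0$, and let $L$ be the image of $K$. Then $\xi'$ is Stein fillable and $tb(L)=1$.

The knot $L$ is fibred. Up to conjugation and reversal of the word, its monodromy is $t_x^2t_yt_x^3t_y^6$, where $t_x$ and $t_y$ are right-handed Dehn twists. The trace of $t_x^it_y^jt_x^kt_y^\ell$ on $H_1(\Sigma)$ is $2-(i+k)(j+\ell)+ijk\ell$, which here equals $3$. Matrices of trace $3$ form a single conjugacy class in $SL_2(\Z)$, that of $t_xt_y^{-1}$. The kernel of the action on homology is generated by the boundary twist $(t_xt_y)^6$, which has exponent sum $12$. So the monodromy is conjugate to $(t_xt_y)^6t_xt_y^{-1}$.

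Therefore $Y'$ is $(-1)$-surgery on the figure-eight knot, and $L$ is the dual knot. If $\mu_0$ is the meridian of the figure-eight knot, then $\mu=\mu_0-\lambda$, and the sutures $\Gamma_1$ have slope $\lambda+\mu=\mu_0$. Hence $H_1$ is $\HFK$ of the figure-eight knot. As twisting along the sutures acts trivially, $\rho$ is the map that moves the basepoints once around that knot. By Sarkar's computation this map is not the identity (\cite[Theorem 1.1 and Section 6]{Sa}; see also \cite[Section 8.2]{HM}).

Put $e=EH(L)$. By Lemma \ref{filtr}, the only space $W_{a,b}$ with $a+b=2$ that can be nonzero is $W_{1,1}$, and it has dimension at most one. As $\psi(e)=c(\xi')\neq0$, we have $e\in H_{1,1}$, and \eqref{generators} gives
\[
H_1=\F e+\sigma_+H_2+\sigma_-H_2.
\]
The map $\rho-1$ is nonzero and kills the last two summands, so $\rho e\neq e$.
\end{proof}

Let $X$ consist of two copies of the complement of $L$. The annulus sum $(M,\eta_0)$ along meridional annuli is the complement of $L\#L$ in $(Y'\#Y',\xi'\#\xi')$.

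\begin{prop}\label{pairB}
The structures $\eta_0$ and $\eta_1=(\rho_1)_*\eta_0$ form a good pair relative to a meridian in the second copy.
\end{prop}

\begin{proof}
Since $H^2(M)=0$, (G1) is clear, and (G2) is again Lemma \ref{absorb}.

We put a bar over the groups associated with $L\#L$. Let $\kappa:H_n\otimes H_m\to\overline H_{n+m+1}$ be the gluing map of the annulus sum (compare \cite{GZ}). By Remark \ref{local}, $\varpi$ can be attached away from the gluing annuli, so $\kappa(\varpi u\otimes v)=\varpi\kappa(u\otimes v)$. We also have $\psi\kappa=\psi\otimes\psi$ under the K\"unneth isomorphism. Indeed, once the 2-handle $\psi$ is attached to the first copy, the 2-handle of the annulus sum becomes a meridional 2-handle on the second copy. What remains is a 1-handle joining the two boundary spheres.

Write $e=EH(L)$, $c=c(\xi')$ and $s=\rho e-e$. By Lemma \ref{fig8}, $s$ is a nonzero element of $S_{1,1}^{[\xi']}$. So $s=\varpi w$ for some $w\in H_{0,0}^{[\xi']+1}$. The element $w$ is not stable, by Lemma \ref{pullback}(b) and Proposition \ref{koszul}. Hence $\psi(w)\neq0$, and for degree reasons $\psi(w)$ is not a multiple of $c$.

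We claim that $\kappa(s\otimes e)=\varpi\kappa(w\otimes e)$ is nonzero. If not, $\kappa(w\otimes e)$ lies in $\sigma_+\overline H_2+\sigma_-\overline H_2$, and therefore
\[
\psi(w)\otimes c\in\psi(\overline H_2)\subset\overline V{}^+_2+\overline V{}^-_2.
\]
The knot $L\#L$ is fibred of genus two and has $tb=3$. By Lemma \ref{filtr}, its invariant lies in $\overline H_{2,2}$, and both $\overline V{}^+_2$ and $\overline V{}^-_2$ are spanned by $c\otimes c$. This is a contradiction. By symmetry, $\kappa(e\otimes s)\neq0$ too.

The boundary of $M$ and tori parallel to $T_1,T_2$ cobound the product of a pair of pants with $\mu$. So $\rho$ is isotopic rel boundary to $\rho_1\rho_2$, and
\[
\rho^kEH(\eta_1)=\kappa(\rho^{k+1}e\otimes\rho^ke).
\]
Recall that $\rho^2e=e$. The class above differs from $EH(\eta_0)=\kappa(e\otimes e)$ by $\kappa(s\otimes e)$ if $k$ is even, and by $\kappa(e\otimes s)$ if $k$ is odd. This proves (G3).
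\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We quote two more results. The first is a consequence of Kawauchi's theorem on almost identical imitations.

\begin{thm}[{\cite[Theorem 1.1]{Ka}}]\label{kawauchi}
Let $K\cup J$ be a two-component link in a closed connected oriented 3-manifold $Z$. There are a link $K^*\cup J^*$, whose exterior is hyperbolic with trivial isometry group, and a map $q:(Z,K^*\cup J^*)\to(Z,K\cup J)$, such that both $q:(Z,K^*)\to(Z,K)$ and $q:(Z,J^*)\to(Z,J)$ are homotopic to orientation-preserving diffeomorphisms.
\end{thm}

Applying the first of these diffeomorphisms, we may assume that $K^*=K$ and that $J^*$ is homotopic to $J$ in $Z$.

\begin{thm}[\cite{FT}, {\cite[Theorem 4.1]{DG1}}]\label{FTthm}
Two smoothly isotopic oriented Legendrian knots in a contact 3-manifold become Legendrian isotopic after suitable stabilisations.
\end{thm}

\begin{prop}\label{rigid}
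Let $\eta_0,\eta_1$ be a good pair on the exterior $M$ of $K\subset Z$, relative to $R$. Let $J\subset Z$ be a knot whose homology class comes from $H_1(R)$, and which meets some closed oriented surface algebraically once. For every sufficiently negative framing, the manifold $Y$ obtained by surgery on $J$ has a Stein fillable contact structure containing knots $L_0,L_1$ as in Theorem \ref{counter}.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $J^*\subset M$ be given by Theorem \ref{kawauchi}. By Mostow--Prasad rigidity and Waldhausen's theorem \cite{Wa}, every diffeomorphism of the exterior of $J^*$ in $M$ is isotopic to the identity. In particular, all isotopies in $M$ from $J^*$ to a given knot identify framings in the same way.

Let $M'$ be obtained from $M$ by surgery on $J^*$ with a very negative framing. By Thurston's Dehn surgery theorem \cite{Th}, $M'$ is hyperbolic, and the core of the surgery is its unique shortest closed geodesic. Every diffeomorphism of $M'$ is isotopic to an isometry, which preserves this core. So every diffeomorphism of $M'$ is isotopic to the identity.

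Since $(Z,J^*)\cong(Z,J)$, the manifold $M'$ is the exterior of a knot $K'\subset Y$. The meridian of $J^*$ is null-homologous in $Z\setminus J^*$, so $H_1(Z\setminus J^*)$ injects into $H_1(Z)$. Hence $K'$ is null-homologous.

\textbf{Step 2.} Choose Legendrian knots $J_i\subset(M,\eta_i)$ isotopic to $J^*$. We show that, after stabilising them, $h_\pm(J_0)$ is Legendrian isotopic to $J_1$ in $\eta_1\cup\sigma_\pm$ for both signs at once.

Fix a trivialisation of $\eta_0$. Its images under $h_+$ and $h_-$ are trivialisations of $\eta_1$, and differ by a class $\theta\in H^1(M;\Z)$ that vanishes on $H_1(R)$. The kernel of $H_1(M)\to H_1(Z)$ is generated by $\mu$, which comes from $R$. So $[J^*]\in H_1(M)$ comes from $H_1(R)$, and $\theta(J^*)=0$. It follows that $h_+(J_0)$ and $h_-(J_0)$ have the same rotation number with respect to any one trivialisation of $\eta_1$. They also have the same contact framing, as $h_\pm$ are isotopic to the identity.

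By Theorem \ref{FTthm}, we can stabilise $J_0$ and $J_1$ so that $h_+(J_0)$ is Legendrian isotopic to $J_1$. Then $h_-(J_0)$ and $J_1$ have the same framing and rotation number. Apply Theorem \ref{FTthm} again, now in $\eta_1\cup\sigma_-$. The two knots must need the same number of stabilisations of each sign, so performing these on $J_0$ and $J_1$ preserves the first isotopy. Further simultaneous stabilisations realise every sufficiently negative framing.

\textbf{Step 3.} Isotope the $\eta_i$ rel boundary so that $J_0=J_1=J^*$ and the two structures agree near this knot. Legendrian surgery gives contact structures $\eta_0',\eta_1'$ on $M'$. By Step 2, for each sign there is a contactomorphism from $\eta'_0\cup\sigma_\pm$ to $\eta'_1\cup\sigma_\pm$ fixing the boundary. By Step 1, it is isotopic rel boundary to a Dehn twist in a collar. By (B1), the structures $\eta_0'\cup\sigma_\pm$ and $\eta_1'\cup\sigma_\pm$ are then isotopic rel boundary. In particular,
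\begin{equation}\label{sameLOSS}
\sigma_\pm EH(\eta_0')=\sigma_\pm EH(\eta_1').
\end{equation}

The structure $\xi=\eta_0'\cup N$ on $Y$ is Stein fillable by (G1). It is isotopic to $\eta'_1\cup N$, because $N=\sigma_+\cup N$. Let $L_0=K'$, and let $L_1\subset(Y,\xi)$ be the image under this isotopy of the core of $N$ in $\eta_1'\cup N$. The isotopy identifies the complements of $L_0$ and $L_1$ with $(M',\eta_0')$ and $(M',\eta_1')$. Statement (ii) now follows from \eqref{sameLOSS} and Theorem \ref{EVZthm}. The LOSS invariants are nonzero, since $c(\xi)\neq0$, so the classical invariants agree as well.

\textbf{Step 4.} Suppose that a sutured diffeomorphism of $M'$ takes $EH(\eta_1')$ to $EH(\eta_0')$. By Step 1 and Subsection \ref{twists}, we get $EH(\eta_0')=\rho^kEH(\eta_1')$ for some $k$. The framed dual knot of $J^*$ is the same for both structures, and lies away from the support of $\rho$. Contact $(+1)$-surgery on it undoes the Legendrian surgery. Applying the corresponding map gives $EH(\eta_0)=\rho^kEH(\eta_1)$, which contradicts (G3).
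\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For (a), use the pair of Proposition \ref{pairA} and the knot $J(t)=(\pi,t,0)$, which lies in $R$. The annulus $\{y=0\}\cap M$, capped off with two meridian discs of $K$, is a sphere in $Z_0$ that meets $J$ once. So $J$ is the core of an $S^1\times S^2$ summand, and every integer surgery on it gives $S^1\times S^2$. The only Stein fillable contact structure on this manifold is $\xist$, and Proposition \ref{rigid} applies.

For (b), take the pair of Proposition \ref{pairB}, and form the connected sum with $(S^1\times S^2,\xist)$ at a point in the interior of the second copy. Add a core circle of the new summand to $R$. Conditions (G1) and (G2) still hold. So does (G3), because all the classes involved are tensored with $c(S^1\times S^2,\xist)\neq0$. We now have a good pair in $Z=Y'\#Y'\#(S^1\times S^2)$.

By a theorem of Myers \cite{My}, the core circle is homotopic to a knot $J\subset Z$ with hyperbolic complement. It meets the nonseparating sphere algebraically once and generates $H_1(Z)=\Z$, so every integer surgery on $J$ is a homology sphere. By \cite{Th}, the sufficiently negative surgeries are hyperbolic and have infinitely many different volumes. Proposition \ref{rigid} applies to all sufficiently negative ones.
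\end{proof}

\end{document}
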